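\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\Kur{\mathbf{Kur}}
\def\Sys{\mathbf{Sys}}
\def\FO{\mathbf{FOOO}}
\def\oFO{\overline{\mathbf{FOOO}}}
\def\Ho{\mathop{\rm Ho}\nolimits}
\def\Fun{\mathop{\rm Fun}\nolimits}
\def\id{{\rm id}}
\def\d{{\rm d}}
\def\R{\mathbb R}
\def\bR{\boldsymbol R}
\def\bS{\boldsymbol S}
\def\bT{\boldsymbol T}
\def\bX{\boldsymbol X}
\def\bY{\boldsymbol Y}
\def\bZ{\boldsymbol Z}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\cV{\mathcal V}
\def\cX{\mathcal X}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\Ra{\Rightarrow}
\def\step{\rightsquigarrow}
\title{Kuranishi spaces as a localization of\\ Kuranishi structures}
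\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Joyce defined a 2-category $\Kur$ of Kuranishi spaces, and showed that a Kuranishi structure in the sense of Fukaya, Oh, Ohta and Ono determines an object of it. We prove that $\Kur$ is obtained from these Kuranishi structures in two steps: identify morphisms whose bundle maps agree modulo the Kuranishi section, and then invert the embeddings. This is an equivalence of $\infty$-categories, so it accounts for all 1- and 2-morphisms.

In particular, every Kuranishi space comes from a Kuranishi structure, which is unique up to shrinking and embedding in a common third structure. We assume neither compactness nor any bound on dimensions or isotropy groups, and we allow corners (with interior morphisms). An example shows that the first step cannot be omitted.
\end{abstract}

\tableofcontents

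\section{Introduction}
\label{s1}

Moduli spaces of $J$-holomorphic curves are described locally by finite-dimensional reductions. Fukaya, Oh, Ohta and Ono \cite{FuOn,FOOO} organize these into what we will call {\it FOOO structures}, whose coordinate changes are embeddings satisfying an exact cocycle condition. Joyce \cite{J1} gave a different definition, in which coordinate changes are equivalences, and identities hold only up to 2-morphisms and error terms in the Kuranishi section. His {\it Kuranishi spaces\/} form a 2-category $\Kur$.

One of the main results of \cite{J1}, Theorems 4.67 and 4.69, is that a FOOO structure $\cK$ determines a Kuranishi space $J(\cK)$, uniquely up to equivalence. This leaves three questions:
\begin{itemize}
\item[(i)] Which Kuranishi spaces arise?
\item[(ii)] How much of $\cK$ does $J(\cK)$ remember?
\item[(iii)] What are the 1- and 2-morphisms of $\Kur$, in terms of FOOO structures?
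\end{itemize}
Concerning (iii), Yang \cite{Y2} announced a category of Kuranishi structures, to be built by localization, and Joyce \cite[\S A.4]{J1} suggested that it should be equivalent to $\Ho(\Kur)$. In this paper we answer all three questions.

We take FOOO structures as in \cite[Def.~A.6]{J1}, with locally effective group actions, but on any Hausdorff, second countable space $X$. To {\it shrink\/} $\cK$ is to replace its charts $V_p$ and the domains $V_{qp}$ of its coordinate changes by smaller invariant neighbourhoods of their base points. An {\it embedding\/} $\cK\to\cK''$ is a family of FOOO coordinate changes from $V_p$ to $V''_p$, for $p\in X$, which commute with those of $\cK,\cK''$ up to elements of the isotropy groups. Following Yang \cite{Y1}, we call $\cK,\cK'$ {\it R-equivalent\/} if shrinkings of both embed in a third structure.

More generally, a {\it strict morphism\/} is a compatible family of germs of maps of charts $(\phi,\hat\phi)$ with $\hat\phi s=\phi^*s'$. Two strict morphisms are {\it congruent\/} if their maps $\phi$ are equal and their bundle maps $\hat\phi$ differ by $O(s)$. Precise definitions are given in \S\ref{s23}.

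\begin{thm}
\label{thmA}
Let $X,Y$ be Hausdorff and second countable.
\begin{itemize}
\item[{\bf(a)}] Every Kuranishi space with topological space $X$ is equivalent over $\id_X$ to $J(\cK)$, for some FOOO structure $\cK$ on $X$.
\item[{\bf(b)}] FOOO structures $\cK,\cK'$ on $X$ are R-equivalent if and only if $J(\cK)$ and $J(\cK')$ are equivalent over $\id_X$. Every such equivalence is induced, up to $2$-isomorphism, by embeddings of shrinkings of $\cK,\cK'$ in a third structure.
\item[{\bf(c)}] If $\cK,\cK'$ are FOOO structures on $X,Y$, then every $1$-morphism $J(\cK)\to J(\cK')$ is $2$-isomorphic to $e^{-1}\circ u$, for a strict morphism $u:\cK\to\cK''$ and an embedding $e$ of a shrinking of $\cK'$ in $\cK''$.
\end{itemize}
\end{thm}

Write $\FO$ for the $(2,1)$-category of FOOO structures and strict morphisms. Its 2-morphisms come only from isotropy groups. Write $\oFO$ for its quotient by congruence, and $\cE$ for the class of embeddings in either. Our main theorem is a universal property of $\Kur$.

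\begin{thm}
\label{thmB}
Joyce's construction extends to a functor $\oFO\to\Kur$, which induces an equivalence of $\infty$-categories
\[
\oFO[\cE^{-1}]\simeq\Kur.
\]
That is, a functor from $\Kur$ to any $\infty$-category is the same thing as a functor from $\oFO$ which inverts embeddings.
\end{thm}

So the 2-morphisms of \cite{J1} are forced by inverting embeddings, and no higher homotopies appear. Congruence is really needed:

\begin{thm}
\label{thmC}
The functor $\Ho(\FO)[\cE^{-1}]\to\Ho(\Kur)$ is full and bijective on isomorphism classes, but it is not faithful, even on automorphisms of a FOOO structure on a single point.
\end{thm}

We know of no published definition of Yang's category. Theorem \ref{thmC} shows that Joyce's suggestion fails for the evident localization, and Theorem \ref{thmB} gives a corrected form of it. In Theorem \ref{thmD} we extend all three theorems to Kuranishi spaces with corners and interior 1-morphisms.

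Here is how these results relate to earlier work.
\begin{itemize}
\item Theorem \ref{thmA}(a) for compact $X$ was announced in a version of Joyce's survey \cite{J2}. For derived orbifolds with bounded dimensions and isotropy, Pardon \cite[\S1]{Pa} notes that his theorem on vector bundles gives a single global chart. What is new in (a) is the absence of such hypotheses. We do not use Pardon's theorem.
\item The `only if' direction of Theorem \ref{thmA}(b) is essentially \cite[Th.~4.72]{J1}.
\item Borisov \cite{Bo} compares derived manifolds with Joyce's d-manifolds, for zero loci in manifolds of finite type, without isotropy or corners. He shows that truncation is full and bijective on equivalence classes, but not faithful. Theorem \ref{thmC} is an analogue of this.
\item Steffens \cite[\S1]{St} discusses localizing single Kuranishi charts, and points out that they lack path objects. Behrend--Liao--Xu \cite{BLX} and Carchedi \cite{Ca} work with dg manifolds of arbitrary amplitude, and Kim \cite{Ki} with $L_\infty$-Kuranishi spaces. These are different categories from $\Kur$, and we know of no earlier result like Theorem \ref{thmB}.
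\end{itemize}

The method is as follows. Modulo congruence, a strict morphism lying over a given 1-morphism of $\Kur$ is determined by a map of the ambient manifolds, together with a 2-morphism. Ambient manifolds have products, which makes the category of FOOO structures on a given Kuranishi space contractible. To carry this out we map a Kuranishi space by bump functions to a family of vector spaces of varying dimension, and construct a FOOO structure on that family. The idea of getting charts from such embeddings is due to Spivak \cite{Sp} and Joyce \cite{J3}.

We do not identify the localization $\FO[\cE^{-1}]$ itself. We also do not treat generalized corners, non-interior morphisms, or the converse problem for Kuranishi atlases and polyfolds, and we do not impose Yang's extra conditions \cite[Def.~A.21]{J1} on FOOO structures.

Section \ref{s2} rewrites both theories in terms of germs, \S\ref{s3} contains the main constructions, and \S\ref{s4} proves the theorems. Two comparison results are deferred until \S\ref{s5}. There is no boundary until \S\ref{s6}.

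\section{Kuranishi spaces as systems of germs}
\label{s2}

\subsection{Models}
\label{s21}

For a section $s$ of a vector bundle, $O(s)$ and $O(s^2)$ denote terms linear and quadratic in $s$ with smooth coefficients, as in \cite[Def.~2.1]{J1}.

\begin{dfn}
A {\it model\/} $M=(V,E,s)$ is the germ of a section $s$ of a vector bundle $E\to V$ at a zero $o$. Write $Z(M)$ for the germ of $s^{-1}(0)$, and $TM=\ker\d s|_o$. We regard a germ of a manifold $V$ as the model $(V,0,0)$.

For models $M,M'$, consider germs of pairs $\phi:V\to V'$, $\hat\phi:E\to\phi^*E'$ with $\hat\phi s=\phi^*s'+O(s^2)$. A pair is {\it exact\/} if $\hat\phi s=\phi^*s'$. Two pairs are {\it congruent\/} if they have the same $\phi$ and their $\hat\phi$ differ by $O(s)$. A 1-{\it morphism\/} $M\to M'$ is a congruence class of pairs, and $\phi$ is its {\it base map}. A 2-{\it morphism\/} $(\phi,\hat\phi)\Ra(\phi',\hat\phi')$ is a bundle map $\La:E\to\phi^*TV'$, taken modulo $O(s)$, with
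\begin{equation}
\phi'=\phi+\La s+O(s^2),\qquad \hat\phi'=\hat\phi+\phi^*(\d s')\La+O(s).
\label{eq1}
\end{equation}
\end{dfn}

This is the germ version of the 2-category in \cite[\S4.7]{J1}, except that we have identified congruent pairs. They are canonically 2-isomorphic there by $\La=0$, so nothing changes up to equivalence. By \cite[Th.~4.16]{J1}, a 1-morphism is an equivalence if and only if it induces isomorphisms on the kernel and cokernel of $\d s|_o$. An {\it embedding\/} is an exact pair which is an equivalence and has $\phi$ an immersion. Then $\hat\phi$ is injective, so embeddings are the germs of FOOO coordinate changes.

\begin{lem}
\label{lem1}
{\bf(a)} Every $1$-morphism of models has an exact representative.

{\bf(b)} Let $\Phi:M\to M'$ have base map $\phi$, and let $\La:\phi\Ra\phi'$ be a $2$-morphism of maps $M\to V'$. There is a unique $1$-morphism $\Phi'$ with base map $\phi'$ such that $\La$ is a $2$-morphism $\Phi\Ra\Phi'$.

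{\bf(c)} Let $j:V\to W$ be a smooth germ with $\d j|_o$ injective on $TM$. Then there are a model $M'=(W,E',s')$ and an equivalence $M\to M'$ with base map $j$.
\end{lem}

\begin{proof}
For (a), if $\hat\phi s-\phi^*s'=\beta(s\otimes s)$, subtract $\beta(s\otimes-)$ from $\hat\phi$.

For (b), the second equation of \eqref{eq1} determines $\hat\phi'$ modulo $O(s)$. By Taylor's theorem $\phi'^*s'=\phi^*s'+\phi^*(\d s')\La s+O(s^2)=\hat\phi's+O(s^2)$.

For (c), write $E=E_0\oplus E_1$ with $E_1|_o$ the image of $\d s|_o$, and $s=(s_0,s_1)$. Then $V_0=s_1^{-1}(0)$ is a manifold with tangent space $TM$, and the inclusion of $M_0=(V_0,E_0,s_0)$ in $M$ is an embedding. Let $r:M\to M_0$ be a quasi-inverse. As $j|_{V_0}$ is an immersion, we may identify it with the inclusion of $V_0$ in $V_0\times\R^c=W$. Put $M'=(V_0\times\R^c,E_0\oplus\R^c,(s_0,t))$, where $t$ is the projection to $\R^c$. The composite of $r$ with the embedding $M_0\to M'$ is an equivalence, whose base map is 2-isomorphic to $j$. Now apply (b).
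\end{proof}

\subsection{Systems}
\label{s22}

An {\it orbispace\/} is a topological stack $\cX$ with Hausdorff, second countable coarse space $|\cX|$, covered by open substacks $[Z/\Ga]$ with $Z$ locally compact and metrizable and $\Ga$ finite. A point $x$ of $\cX$ has an isotropy group $\Ga_x$ and a neighbourhood $[\cX_x/\Ga_x]$. Here $\cX_x$ is a $\Ga_x$-space with a fixed base point, and is unique as a germ.

A {\it step\/} $h:y\step x$ is a point of $\cX_x$, the {\it end\/} of $h$, together with an isomorphism from $y$ to its image in $\cX$. The steps from $y$ to $x$, if there are any, form a $\Ga_x$-torsor. A step identifies $\cX_y$ with the germ of $\cX_x$ at its end. So it has a composite $hk$ with any step $k:z\step y$ ending close enough to the base point.

We make the following convention. {\it Data and equations attached to steps into $x$ are required only for steps ending in some neighbourhood of the base point, after choosing representatives for the germs at $x$.} In a chain $z\step y\step x$, the neighbourhood at $y$ may depend on the step $y\step x$.

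\begin{dfn}
A {\it system\/} $\bX$ on $\cX$ consists of:
\begin{itemize}
\item[(a)] for each point $x$, a model $\bX_x=(V_x,E_x,s_x)$ with $Z(\bX_x)=\cX_x$, such that $\dim V_x-\mathop{\rm rank}E_x$ is independent of $x$;
\item[(b)] for each step $h:y\step x$, an equivalence $\iota_h$ from $\bX_y$ to the germ of $\bX_x$ at the end of $h$, inducing the given map of zero sets, with $\iota_\id=\id$;
\item[(c)] 2-morphisms $\alpha_{h,k}:\iota_h\iota_k\Ra\iota_{hk}$, which are identities if $h$ or $k$ is, such that the two resulting 2-morphisms $\iota_h\iota_k\iota_l\Ra\iota_{hkl}$ agree.
\end{itemize}
A 1-{\it morphism\/} $\bX\to\bY$ consists of a map of orbispaces $f$, 1-morphisms $f_x:\bX_x\to\bY_{f(x)}$ inducing $f$, and 2-morphisms $f_h:f_x\iota_h\Ra\iota_{f(h)}f_y$ compatible with the $\alpha$'s. A 2-{\it morphism\/} consists of a 2-morphism $\eta:f\Ra f'$ of maps of orbispaces, giving steps $\eta_x:f(x)\step f'(x)$, and 2-morphisms $\iota_{\eta_x}f_x\Ra f'_x$ compatible with the $f_h,f'_h$. Systems form a $(2,1)$-category $\Sys$. A 1-morphism is an equivalence if and only if $f$ and all the $f_x$ are.
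\end{dfn}

The next proposition is proved in \S\ref{s51}.

\begin{prop}
\label{prop1}
Taking germs of charts defines a fully faithful $2$-functor $\Kur\to\Sys$.
\end{prop}

\subsection{Strict systems and FOOO structures}
\label{s23}

\begin{dfn}
A {\it strict system\/} $\bS$ is a system in which the $\iota_h$ are given as embeddings with $\iota_h\iota_k=\iota_{hk}$ exactly, $\alpha_{h,k}=0$, and each $\Ga_x$ acts faithfully on the germ $V_x$.

A {\it strict morphism\/} is a map of orbispaces $f$ with exact pairs $f_x$ inducing it, such that $f_x\iota_h=\iota_{f(h)}f_y$. It is an {\it embedding\/} if $f$ is an equivalence and each $f_x$ is an embedding. A 2-morphism of strict morphisms is a 2-morphism $\eta$ of maps of orbispaces with $\iota_{\eta_x}f_x=f'_x$. This defines $\FO$.

To define $\oFO$, identify strict morphisms over the same $f$ whose $f_x$ are all congruent, and require $\iota_{\eta_x}f_x=f'_x$ only up to congruence. Then $\oFO$ is a 2-subcategory of $\Sys$.
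\end{dfn}

The names are justified by the next proposition, proved in \S\ref{s52}.

\begin{prop}
\label{prop2}
{\bf(a)} The germs of a FOOO structure $\cK$ form a strict system $\bS(\cK)$. It is unchanged by shrinking, and is equivalent to the system of $J(\cK)$.

{\bf(b)} Every strict system is isomorphic to some $\bS(\cK)$.

{\bf(c)} Embeddings of FOOO structures on $X$ induce embeddings of strict systems. Every embedding $\bS(\cK)\to\bS(\cK')$ over $\id_X$ comes from an embedding of a shrinking of $\cK$ in $\cK'$.
\end{prop}

On a strict system, the families of germs of functions $V_x\to\R$ which commute with steps form a sheaf of rings $\cA$. Any germ at $x$ extends to such a family near $x$, uniquely, by composing with the $\iota_h$. We call this {\it propagating\/} the germ. The same applies to sections of the bundles $E_x^*$.

\begin{lem}
\label{lem2}
On a strict system, every torsor under a sheaf of $\cA$-modules has a global section.
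\end{lem}

\begin{proof}
Propagate a $\Ga_x$-invariant bump function of small support on $V_x$, and extend it by zero. This gives a global section of $\cA$. As $|\cX|$ is paracompact, it follows that $\cA$ has locally finite partitions of unity. Averaging a germ of a section of the torsor over $\Ga_x$ gives a section over an open substack containing $x$. Combine these sections using a partition of unity.
\end{proof}

\section{Presentations and frames}
\label{s3}

\subsection{Lifts}
\label{s31}

\begin{dfn}
A {\it presentation\/} of a system $\bX$ is a strict system $\bS$ on the same orbispace, with an equivalence $\bS\to\bX$ over the identity. We will use this equivalence without comment to transport data between $\bX$ and $\bS$.

Let $g:\bZ\to\bX$ be a 1-morphism, and let $\bR,\bS$ be presentations of $\bZ,\bX$. A {\it formal lift\/} of $g$ is a 1-morphism $u:\bR\to\bS$ over the same map of orbispaces, with all $u_h$ identities, together with a 2-morphism $u\Ra g$ over the identity. It is a {\it lift\/} if $u$ lies in $\oFO$, that is, if the $u_z$ have exact representatives which commute exactly with steps. Write $L_g(\bR,\bS)$ for the set of lifts.
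\end{dfn}

\begin{dfn}
A {\it target\/} $\cV$ on $\cX$ is a family of germs of manifolds $V_x$, with germs of continuous maps $\cX_x\to V_x$, and germs of embeddings $V_y\to V_x$ along steps, compatible with these maps and with composition. For example, the manifolds of a strict system $\bS$ form a target $\cV(\bS)$.

A {\it map\/} $j:\bX\to\cV$ is defined like a 1-morphism of systems over the identity, with $(V_x,0,0)$ in place of $\bY_x$. Targets and maps pull back along 1-morphisms. A {\it lift\/} of $j$ to a presentation of $\bX$ is a family $\phi$ of smooth germs from its manifolds to those of $\cV$, commuting with steps, together with a 2-morphism between $\phi$ and $j$.
\end{dfn}

\begin{lem}
\label{lem3}
Taking base maps is a bijection from the formal lifts $\bR\to\bS$ of $g$ to the lifts to $\bR$ of the composite $\bZ\to\bX\to\cV(\bS)$.
\end{lem}

\begin{proof}
Regard $g$ as a 1-morphism $\bR\to\bS$, and let $\phi$ be a lift of its base map. By Lemma \ref{lem1}(b), there are unique $u_z$ with base maps $\phi_z$ for which the given 2-morphisms are 2-morphisms $u_z\Ra g_z$. Transport the $g_h$ along these to get the $u_h$. They are identities on base maps, as $\phi$ is a lift. So they are identities, by the uniqueness in Lemma \ref{lem1}(b).
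\end{proof}

\subsection{Frames}
\label{s32}

\begin{dfn}
\label{defframe}
A {\it frame\/} $W$ on a system $\bX$ consists of the following data, for $i$ in an indexing set:
\begin{itemize}
\item[(a)] closed sets $B_i\subseteq K_i\subseteq|\cX|$, such that $B_i$ contains the frontier of $K_i$ and the family $\{K_i\}$ is locally finite;
\item[(b)] a local system $W_i$ of finite-dimensional real vector spaces and a map $j_i:\bX\to W_i$, both defined near $K_i$;
\item[(c)] a 2-morphism $0\Ra j_i$, defined near $B_i$.
\end{itemize}
Put $W_x=\bigoplus_{i:x\in K_i}W_{i,x}=W_x^\circ\oplus W_x^\partial$, where $W_x^\partial$ is the sum over those $i$ with $x\in B_i$, and $W_x^\circ$ is the sum over the others. A step $y\step x$ gives a linear inclusion $W_y\subseteq W_x$. Its image is the sum of $W_x^\circ$ and some of the summands of $W_x^\partial$.

The $j_i$ combine to a map $j:\bX\to W$, where (c) supplies the $i$-th component of $j_h$ when $x\in K_i$ and $y\notin K_i$. Frames have direct sums, and they pull back along 1-morphisms, by taking the preimages of $K_i$ and $B_i$.

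We call $W$ {\it faithful\/} if for all $x$ the derivative of $j_x$ is injective on $T\bX_x$, and $\Ga_x$ acts faithfully on $W_x$.
\end{dfn}

\begin{ex}
\label{exframe}
Choose a point $x_i$, a small representative $V$ for the manifold of $\bX_{x_i}$ with coordinates $v:V\to\R^m$, and a compactly supported function $\rho_i\ge0$ on $V$. Let $K_i$ be the image in $|\cX|$ of a compact invariant neighbourhood of $\cX_{x_i}\cap\mathop{\rm supp}\rho_i$ in $\cX_{x_i}$, and let $B_i$ be its frontier. For $y$ near $K_i$ put
\[
W_{i,y}=\bigoplus_{h:y\step x_i}\R^{1+m},\qquad j_{i,y}=\bigl((\rho_i,\rho_iv)\circ\iota_h\bigr)_h.
\]
The $\alpha_{h,k}$ make $j_i$ into a map, which vanishes identically near $B_i$.

As $|\cX|$ is locally compact and paracompact, we can make such choices for a locally finite family $\{K_i\}$, so that every $y$ has a step ending in the interior of some $\{\rho_i=1\}$. The resulting frame $W(\bX)$ is faithful, since the $\iota_h$ are equivalences and $\Ga_y$ permutes the steps $y\step x_i$ freely.

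If $\bS$ is strict, then the $j_y$ of $W(\bS)$ commute with steps, so $j$ is a lift of itself. Moreover each $j_y$ is an immersion, because the $\iota_h$ are embeddings.
\end{ex}

\begin{dfn}
Let $\phi=(\phi_i)$ be a lift of $j:\bX\to W$ to a presentation, and read $\phi_i$ as zero at points outside $K_i$. Near $x\in B_i$, Definition \ref{defframe}(c) gives a 2-morphism $0\Ra\phi_i$. We call $\phi$ {\it tame\/} if near each such $x$ this 2-morphism has representatives $\lambda_i:E\to W_i$ which commute with steps, vanish at points outside $K_i$, and satisfy $\lambda_is=\phi_i$ exactly.

If $g:\bZ\to\bX$ is a 1-morphism and $\bR$ is a presentation of $\bZ$, write $L_g(\bR,W)$ for the set of tame lifts to $\bR$ of the frame $g^*W$.
\end{dfn}

Tame lifts pull back to tame lifts along lifts of 1-morphisms, since the latter have exact representatives. The lift $j$ of $W(\bS)$ in Example \ref{exframe} is tame, with $\lambda_i=0$.

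\begin{lem}
\label{lem4}
Let $\bS$ be a presentation of $\bX$, and $W$ a frame on $\bX$.

{\bf(a)} There is a tame lift of $j$ to $\bS$.

{\bf(b)} If $\phi,\psi$ are tame lifts, then the induced $2$-morphism $\phi\Ra\psi$ has representatives $\lambda_x:E_x\to W_x$ which commute with steps and satisfy $\psi=\phi+\lambda s$.
\end{lem}

\begin{proof}
In both parts the sheaf of local solutions is closed under affine combinations with coefficients in $\cA$. In (a), we combine the 2-morphisms in the same way as the maps. So by Lemma \ref{lem2} it is enough to find solutions near each point $x$.

For (a), propagate the $W_x^\circ$-component of $j_x$, and take the $W_x^\partial$-component to be zero, with the 2-morphism of Definition \ref{defframe}(c). For (b), choose the $W_x^\circ$-component at $x$ as in Lemma \ref{lem1}(a), and propagate it. For the $W_x^\partial$-component, subtract the $\lambda_i$ for $\phi$ from those for $\psi$.
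\end{proof}

\subsection{Stabilizing a presentation by a frame}
\label{s33}

\begin{prop}
\label{prop3}
Let $\bS$ be a presentation of $\bX$, and $W$ a frame on $\bX$. There is a presentation $\bS\ltimes W$ of $\bX$, with a lift $p:\bS\ltimes W\to\bS$ of the identity and a tame lift of $j$, such that composition with these gives bijections
\[
L_g(\bR,\bS\ltimes W)\cong L_g(\bR,\bS)\times L_g(\bR,W)
\]
for all $g:\bZ\to\bX$ and all presentations $\bR$ of $\bZ$. Also $p$ has a section which is an embedding.
\end{prop}

\begin{proof}
Choose a tame lift $\phi$ of $j$ to $\bS$, and put
\[
(\bS\ltimes W)_x=\bigl(V_x\times W_x,\;E_x\oplus W_x,\;(s_x,t)\bigr),
\]
where $t$ is the projection to $W_x$. Steps act by the $\iota_h$ and the inclusions $W_y\subseteq W_x$. The projection $p$ is an equivalence, which we use to make this a presentation, and the zero section is an embedding. The bundle projection to $W_x$ is a 2-morphism $\phi\Ra\phi+t$, and makes $\phi+t$ into a tame lift of $j$.

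A strict morphism $\bR\to\bS\ltimes W$ is a strict morphism $u:\bR\to\bS$, together with bundle maps $\lambda:E\to g^*W$ commuting with steps; the $W$-component of its base map is $\lambda s$. So a lift of $g$ is a lift $u$, together with the data of $\lambda s$ and of $\lambda$ modulo $O(s)$, for some such $\lambda$. These data are the same as the lift $\phi u+\lambda s$ with its 2-morphism $\lambda$ from $\phi u$. Hence our map is injective. It is surjective by Lemma \ref{lem4}(b).
\end{proof}

\subsection{The presentation defined by a faithful frame}
\label{s34}

The next proposition is the main construction of the paper.

\begin{prop}
\label{prop4}
Let $W$ be a faithful frame on a system $\bX$. There is a presentation $\bT(W)$ of $\bX$, whose manifolds are the germs of $W_x$ at $j(x)$, and for which the identity of $W$ is a tame lift of $j$. Composition with this gives bijections
\begin{equation}
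L_g(\bR,\bT(W))\cong L_g(\bR,W)
\label{eq2}
\end{equation}
for all $g:\bZ\to\bX$ and all presentations $\bR$ of $\bZ$.
\end{prop}

\begin{proof}
Let $\bT$ be a presentation of $\bX$, or of its restriction along an \'etale map to $\cX$. Suppose that its manifolds are the $W_x$, and that the identity of $W$ is given the structure of a lift of $j$. We call $\bT$ {\it split\/} if near each point $x$ we can write
\[
E_x=E^0\oplus W_x^\partial,\qquad s_x=(s^0,w^\partial),
\]
where $w^\partial$ is the projection $W_x\to W_x^\partial$, in such a way that:
\begin{itemize}
\item along each step $y\step x$, the bundle $E_y$ is the restriction of $E^0\oplus(W_x^\partial\cap W_y)$;
\item for $x\in B_i$, the 2-morphism from $0$ to the $i$-th component of the identity is the bundle projection to $W_{i,x}$.
\end{itemize}
The decomposition need not be $\Ga_x$-invariant. For a split $\bT$ the identity of $W$ is tame.

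\smallskip
\noindent{\bf Step 1: a split presentation satisfies \eqref{eq2}.}
By Lemma \ref{lem3}, a tame lift $\phi$ is the base map of a unique formal lift $u$. We must find exact representatives for $u$ commuting with steps. Local choices of these are closed under affine combinations, so by Lemma \ref{lem2} we may work near a point $z$. Put $x=g(z)$, and write $\hat u_z=(\hat u^0,\hat u^\partial)$.

By the second condition above, the components of $\hat u^\partial$ are the 2-morphisms $0\Ra\phi_i$. So we may represent them by the $\lambda_i$ given by tameness. Choose $\hat u^0$ with $\hat u^0s=\phi^*s^0$, by Lemma \ref{lem1}(a). Now propagate $(\hat u^0,(\lambda_i))$. As $\lambda_i$ vanishes outside $g^{-1}(K_i)$, the first condition above shows that at each nearby point $z'$ the result takes values in $E_{g(z')}$, as required.

\smallskip
\noindent{\bf Step 2: split presentations exist locally.}
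Fix $x$. The $W_x^\partial$-component of $j_x$ is 2-isomorphic to zero, so its derivative vanishes on $T\bX_x$. Hence Lemma \ref{lem1}(c) applies to the $W_x^\circ$-component, and gives a model $M$ on $W_x^\circ$ with an equivalence $\bX_x\to M$.

Over a small representative of the topological space $\cX_x$, the germs of $M$ form a presentation of $\bX$, using the equivalences $\bX_y\to\bX_x\to M$. There the indices $i$ with $x\in B_i$ form a frame $W^\partial$, for which zero is a tame lift. Form $M\ltimes W^\partial$ using this lift. It is split at $x$. It is also split at each nearby point $y$, since we can move the summands $W_i$ with $y\in K_i\setminus B_i$ into $E^0$.

\smallskip
\noindent{\bf Step 3: gluing.}
By Step 2 there is an \'etale surjection $N\to\cX$, where $N$ is a countable disjoint union of such spaces with locally finite images, and a split presentation $\bT^N$ over $N$. Let $n,m,l$ denote points of $N$ over a given point $x$, each with an isomorphism from $x$ to its image. They give models $(W_x,E_n,s_n)$.

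Apply Step 1 to the two pullbacks of $\bT^N$ to $N\times_\cX N$. There is a unique lift of the identity between them which induces the identity lift on $W$. Choose an exact representative. This gives bundle maps $g_{nm}:E_m\to E_n$, commuting with steps, such that
\[
g_{nm}s_m=s_n,\qquad g_{nm}g_{ml}=g_{nl}+O(s),\qquad g_{nn}=\id+O(s).
\]
The last two equations follow from uniqueness. They show that the $g_{nm}$ are invertible, so that $O(s)=O(s_n)$ is independent of $n$.

Using bump functions, choose a section $\rho$ of $\cA$ on $N$, with support proper over $\cX$, such that $\sum_n\rho_n^2=1$ on each $W_x$. On the finite sum $\tilde E_x=\bigoplus_{n\in\mathop{\rm supp}\rho}E_n$, define an endomorphism and a section by
\[
P_x=(\rho_ng_{nm}\rho_m)_{n,m},\qquad \sigma_x=(\rho_ns_n)_n.
\]
Then $P_x^2=P_x+O(s)$, and $P_x\sigma_x=\sigma_x$ exactly. Since $P_x$ is idempotent at the base point, the spectral projection
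\[
\Pi_x=\frac1{2\pi\sqrt{-1}}\oint_{|\zeta-1|=1/2}(\zeta-P_x)^{-1}\,\d\zeta
\]
is a germ of a smooth real idempotent. We have $\Pi_x\sigma_x=\sigma_x$. Also $\Pi_x=P_x+O(s)$, because $\Pi_x-P_x$ is $P_x^2-P_x$ times a holomorphic function of $P_x$. Define
\[
\bT(W)_x=(W_x,\mathop{\rm Im}\Pi_x,\sigma_x).
\]

A step $y\step x$ gives an injection $\tilde E_y\to\tilde E_x$, as the support of $\rho$ is closed and proper over $\cX$. The functions $\rho_n$ of the missing summands vanish on the germ $W_y$. So this injection intertwines $P$ and $\sigma$, and hence also $\Pi$. These maps compose exactly.

For each $m$ over $x$, define $U_m=\Pi_x\circ(\rho_ng_{nm})_n:E_m\to\mathop{\rm Im}\Pi_x$. It commutes with steps and satisfies $U_ms_m=\sigma_x$. It is an isomorphism, because at the base point $(\rho_ng_{nm})_n$ is an isomorphism onto $\mathop{\rm Im}P_x$. Thus $\bT(W)$ is locally isomorphic to $\bT^N$. As $\Ga_x$ acts faithfully on $W_x$, it is a strict system.

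Finally, $U_m=U_ng_{nm}+O(s)$, and the $g_{nm}$ are lifts of the identity which satisfy the cocycle condition as lifts. Therefore the equivalence $\bT^N\to\bX$ and the lift of $j$ descend to $\bT(W)$. So $\bT(W)$ is a split presentation, and Step 1 completes the proof.
\end{proof}

\section{Proofs of the main theorems}
\label{s4}

By Example \ref{exframe} and Proposition \ref{prop4}, every system has a presentation. By Proposition \ref{prop2}(a),(b), every strict system is equivalent to the system of a Kuranishi space. So Proposition \ref{prop1} gives an equivalence $\Kur\simeq\Sys$. The functor of Theorem \ref{thmB} is $\oFO\subset\Sys\simeq\Kur$.

\subsection{Proof of Theorem \ref{thmA}}

Part (a) has just been proved.

For (b), embeddings are equivalences in $\Sys$, which gives one direction. Conversely, an equivalence $J(\cK)\to J(\cK')$ makes $\bS=\bS(\cK)$ and $\bS'=\bS(\cK')$ into presentations of one system $\bX$. Let $W=W(\bS)\oplus W(\bS')$, a faithful frame on $\bX$. Take the tame lift of $W(\bS)$ to $\bS$ from Example \ref{exframe}, and any tame lift of $W(\bS')$ to $\bS$. By Proposition \ref{prop4}, together they define a lift $\bS\to\bT(W)$ of the identity.

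This lift is an equivalence and its base maps are immersions, so an exact representative is an embedding. Similarly $\bS'$ embeds in $\bT(W)$. As both embeddings lift the identity of $\bX$, they induce the given equivalence. Now use Proposition \ref{prop2}(b),(c).

For (c), let $f:\bS\to\bS'$ be the 1-morphism of systems, and put $W=W(\bS')$. As in (b), there is an embedding $e:\bS'\to\bT(W)$ lifting the identity. The set $L_f(\bS,\bT(W))=L_f(\bS,W)$ is nonempty by Lemma \ref{lem4}(a). Take $u$ to be an exact representative of any element. \qed

\subsection{Proof of Theorem \ref{thmB}}

We use the following criterion; see Hinich \cite{Hi}.

\begin{prop}
\label{prop5}
Let $F:\mathcal C\to\mathcal D$ be a functor of essentially small $\infty$-categories, and $\mathcal W$ the class of morphisms which it inverts. Suppose that for all $n\ge0$, every homotopy fibre of $\Fun([n],\mathcal C)\to\Fun([n],\mathcal D)$ is weakly contractible. Then $\mathcal C[\mathcal W^{-1}]\to\mathcal D$ is an equivalence.
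\end{prop}

Indeed, the hypothesis says that the Rezk nerve of $(\mathcal C,\mathcal W)$ is levelwise equivalent to the complete Segal space of $\mathcal D$, and by Mazel-Gee \cite{MG} the Rezk nerve generates $\mathcal C[\mathcal W^{-1}]$.

We apply this to $\oFO\to\Sys$. Fix a chain $\bX_0\to\cdots\to\bX_n$ in $\Sys$, and write $f_{kl}:\bX_k\to\bX_l$ for its composites. Strict systems can be transported along equivalences of orbispaces, and strict morphisms along 2-morphisms of maps of orbispaces. Also, a 2-morphism in $\oFO$ is determined by the underlying 2-morphism of maps of orbispaces. So the homotopy fibre is equivalent to the following ordinary category $\mathcal P$. An object $\bS_\bullet$ is a family of presentations $\bS_k$ of $\bX_k$, with lifts $\bS_k\to\bS_{k+1}$ of $f_{k,k+1}$. A morphism is a family of lifts of the identities which commute with these.

Choose a faithful frame $W^k$ on each $\bX_k$. For $\bS_\bullet$ in $\mathcal P$, put
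\begin{align*}
\bT_k&=\bT(W^k)\ltimes f_{k,k+1}^*W^{k+1}\ltimes\cdots\ltimes f_{kn}^*W^n,\\
\bS_k^+&=\bS_k\ltimes W^k\ltimes f_{k,k+1}^*W^{k+1}\ltimes\cdots\ltimes f_{kn}^*W^n,
\end{align*}
bracketed from the left. For $g:\bZ\to\bX_k$ and a presentation $\bR$ of $\bZ$, Propositions \ref{prop3} and \ref{prop4} give bijections, natural in $\bR$:
\begin{equation}
L_g(\bR,\bT_k)\cong\prod_{l\ge k}L_{f_{kl}g}(\bR,W^l),\qquad
L_g(\bR,\bS_k^+)\cong L_g(\bR,\bS_k)\times L_g(\bR,\bT_k).
\label{eq3}
\end{equation}

Forgetting the factor $l=k$ defines a lift $\bT_k\to\bT_{k+1}$. So $\bT_\bullet$ is an object of $\mathcal P$. These lifts and the lifts $\bS_k\to\bS_{k+1}$ define lifts $\bS_k^+\to\bS_{k+1}^+$. By \eqref{eq3}, a morphism $\bR_\bullet\to\bS^+_\bullet$ is the same as a pair of morphisms from $\bR_\bullet$ to $\bS_\bullet$ and to $\bT_\bullet$.

Thus $\mathcal P$ has an object $\bT_\bullet$ whose product with every object exists. The two projections are natural transformations from $-\times\bT_\bullet$ to the identity functor and to a constant functor. Hence $\mathcal P$ is weakly contractible, and $\oFO[\mathcal W^{-1}]\simeq\Sys$.

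It remains to show that a functor which inverts $\cE$ inverts all of $\mathcal W$. We may regard $w:\bS\to\bS'$ in $\mathcal W$ as a lift of the identity between presentations of one system. By Proposition \ref{prop3}, $w$ and the tame lift $j$ of $W(\bS)$ give a factorization
\[
\bS\xrightarrow{\;w'\;}\bS'\ltimes W(\bS)\xrightarrow{\;p\;}\bS'.
\]
The immersion $j$ factors through the base map of $w'$, so $w'$ is represented by an embedding. The morphism $p$ has a section which is an embedding. So both are inverted. \qed

\subsection{Proof of Theorem \ref{thmC}}

The functor is full and bijective on isomorphism classes by Theorem \ref{thmA}. To see that it is not faithful we use Koszul homology.

On a strict system, the Koszul complexes $(\bigwedge^\bullet E_x^*,s_x\lrcorner)$ form a complex of sheaves, and strict morphisms induce pullback chain maps. Let $H(\bS)$ be the space of global sections of its first homology sheaf. This is a contravariant functor on $\Ho(\FO)$.

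We claim that $H$ inverts embeddings. Given an embedding of models $M\to M'$, write $E'=E_1\oplus E_2$ with $E_1|_V=\hat\phi(E)$, and $s'=(s_1,s_2)$. The components of $s_2$ are part of a coordinate system on $V'$, and they cut out $V$. So the Koszul complex of $s_2$ resolves the ring of germs of functions on $V$. Tensoring with the Koszul complex of $s_1$ shows that pullback is a quasi-isomorphism. This proves the claim, so $H$ factors through $\Ho(\FO)[\cE^{-1}]$.

Now take the FOOO structure on a point with trivial isotropy and
\[
V=\R^2,\qquad E=\R^4,\qquad s(x,y)=(x^2,xy,y^2,0).
\]
Let $\epsilon_1,\ldots,\epsilon_4$ be the standard basis of $E^*$, and put
\[
c=y^2\epsilon_1-2xy\,\epsilon_2+x^2\epsilon_3.
\]
Then $c(s)=0$ and $c=O(s)$. So there is a strict automorphism, with base map the identity, which fixes $\epsilon_1,\epsilon_2,\epsilon_3$ and pulls $\epsilon_4$ back to $\epsilon_4+c$. It is congruent to the identity, and hence is the identity in $\Ho(\Kur)$.

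On $H$ it takes $[\epsilon_4]$ to $[\epsilon_4]+[c]$. The coefficient of $\epsilon_2$ in any Koszul boundary lies in the ideal $(x^2,y^2)$, and $xy$ does not. So $[c]\ne0$, and the automorphism is not the identity in $\Ho(\FO)[\cE^{-1}]$. \qed

\section{Proofs of the propositions in \S\ref{s2}}
\label{s5}

\subsection{Proof of Proposition \ref{prop1}}
\label{s51}

Let a Kuranishi space have charts $(V_i,E_i,\Ga_i,s_i,\psi_i)$, coordinate changes $(P_{ij},\pi_{ij},\phi_{ij},\hat\phi_{ij})$, and 2-morphisms represented by $(\lambda_{ijk},\hat\lambda_{ijk})$, as in \cite[Def.~4.17]{J1}. The zero sets in $\coprod V_i$ and $\coprod P_{ij}$ are the objects and arrows of an \'etale groupoid, with multiplication given by the $\lambda_{ijk}$. This defines the orbispace $\cX$.

For each point $x$, choose an isomorphic object of the groupoid, and let $\bX_x$ be the germ of the chart there. A step $h$ gives a point of some $P_{ij}$. As $\pi_{ij}$ is \'etale, the germ of $(\phi_{ij},\hat\phi_{ij})$ at this point defines $\iota_h$. The $\hat\lambda_{ijk}$ give the $\alpha$'s, and the conditions on them are \cite[Def.~4.17(g),(h)]{J1}. Note that $\Ga_x$ acts strictly on $\bX_x$. Taking germs of 1- and 2-morphisms in the same way gives a weak 2-functor, whose compatibility with composition is supplied by the 2-morphisms $\Theta$ of \cite[Def.~4.23]{J1}.

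Fix $\bX,\bY$. The 1-morphisms from open parts of $\bX$ to $\bY$ form a stack on $|\cX|$ in both 2-categories. For $\Sys$ this is clear from the definition. For $\Kur$ it follows from \cite[Th.~4.14]{J1}, which says that 1- and 2-morphisms between two Kuranishi neighbourhoods form a stack. So it is enough to compare the stalks at the image of a point $x$.

We may fix the germ of the map of orbispaces $f$, including its homomorphism $\Ga_x\to\Ga_{f(x)}$. Then $\Ga=\Ga_x$ acts on the groupoid $\mathcal H$ of 1-morphisms $\bX_x\to\bY_{f(x)}$ inducing $f$.
\begin{itemize}
\item In $\Kur$, a germ of a 1-morphism is determined up to unique 2-isomorphism by its component in one pair of charts, since coordinate changes are equivalences. Trivializing the principal bundle in this component identifies the stalk with the groupoid of equivariant pairs and invariant 2-morphisms. An invariant class modulo $O(s)$ has an invariant representative, by averaging. So the stalk is equivalent to the strict fixed points of $\Ga$ on $\mathcal H$.
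\item In $\Sys$, each nearby $f_y$ is determined up to unique 2-isomorphism by $f_x$ and a step $h$, since $\iota_{f(h)}$ is an equivalence. So the stalk is the groupoid of homotopy fixed points. These are objects $\Phi$ of $\mathcal H$ with 2-morphisms $\La_\gamma:\Phi\Ra\gamma\Phi$ satisfying $\La_{\gamma\delta}=\La_\gamma+\gamma\La_\delta$.
\end{itemize}
The first groupoid is a full subgroupoid of the second. Given $(\Phi,\La_\gamma)$, choose coordinates on the manifold of $\bY_{f(x)}$ in which $\Ga_{f(x)}$ acts linearly. Let $\bar\phi$ and $\bar\La$ be the averages of $\gamma\phi$ and $\La_\gamma$ over $\Ga$. Then $\bar\La:\phi\Ra\bar\phi$, and Lemma \ref{lem1}(b) lifts this to $\bar\La:\Phi\Ra\bar\Phi$. Since $\gamma\bar\La=\bar\La-\La_\gamma$, the transported cocycle on $\bar\Phi$ is zero. So $\bar\Phi$ is a strict fixed point isomorphic to $(\Phi,\La_\gamma)$. \qed

\subsection{Proof of Proposition \ref{prop2}}
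\label{s52}

For (a) we use \cite[Ex.~4.64 \& Th.~4.67]{J1}, whose proofs do not need compactness. They say that the charts of $\cK$ are Kuranishi neighbourhoods on $J(\cK)$, that its $\Phi_{qp}$ are coordinate changes on $J(\cK)$, and that the 2-morphisms relating these are given by the group elements $\gamma_{rqp}$ in the cocycle condition of $\cK$, with $\hat\lambda=0$.

For each point $x$ over $p\in X$, identify $x$ with the base point of the chart at $p$, and let $\bS(\cK)_x$ be the germ of that chart. If $y$ lies over $q$, then the steps $y\step x$ correspond to the germs of $\gamma\Phi_{qp}$ for $\gamma\in\Ga_p$. The cocycle condition of $\cK$ becomes $\iota_h\iota_k=\iota_{hk}$. The coordinate changes to the charts of $J(\cK)$ give the required equivalence.

For (b), the issue is that the cocycle condition of a FOOO structure must hold on whole overlaps, and not only on germs. We get this from linear embeddings. Let $\bS$ be strict. Repeat Example \ref{exframe}, adding the components $\rho_ie\circ\hat\iota_h$, where $e$ is a trivialization of the bundle at $x_i$. This gives germs of embeddings $\varepsilon_x$ of the total spaces $E_x$ into vector spaces, and linear inclusions $L_h$ along steps, with $\varepsilon_x\iota_h=L_h\varepsilon_y$.

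For each $p\in|\cX|$, choose a point $x$ over $p$ and a $\Ga_x$-invariant representative $V_p$ of $\bS_x$. Take it so small that $E_x$ is equivariantly trivial, $\varepsilon_x$ is equivariant and injective, and the equations above hold, as germs, for all steps ending in $V_p$.

Suppose $q$ lies in the footprint of $V_p$, with chosen point $y$. Choose a step $h:y\step x$. It defines a homomorphism $\Ga_y\to\Ga_x$, which is an isomorphism onto the stabilizer of its end. Let $\Phi_{qp}$ represent $\iota_h$ on a $\Ga_y$-invariant neighbourhood $V_{qp}$ of the base point. We take this so small that:
\begin{itemize}
\item[(i)] $\varepsilon_x\Phi_{qp}=L_h\varepsilon_y$ on all of $V_{qp}$;
\item[(ii)] every step $k$ ending in $V_{qp}$ composes with $h$, and $L_hL_k=L_{hk}$;
\item[(iii)] $\Phi_{qp}$ is a FOOO coordinate change.
\end{itemize}
For (iii), note that the elements of $\Ga_x$ which do not fix the end of $h$ move a neighbourhood of it off itself. This gives the conditions on stabilizers and quotients.

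Now let $r$ lie in the footprint of $V_{qp}$, with chosen steps $k:z\step y$ and $h':z\step x$. Then $hk=\gamma h'$ for a unique $\gamma\in\Ga_x$, which conjugates the corresponding homomorphisms $\Ga_z\to\Ga_x$. On the whole common domain we have
\[
\varepsilon_x\Phi_{qp}\Phi_{rq}=L_hL_k\varepsilon_z=\gamma L_{h'}\varepsilon_z=\varepsilon_x\gamma\Phi_{rp}.
\]
As $\varepsilon_x$ is injective, $\Phi_{qp}\Phi_{rq}=\gamma\Phi_{rp}$. So we have a FOOO structure, whose germs are $\bS$.

For (c), the group elements up to which an embedding of FOOO structures commutes with coordinate changes are unique, as the actions are effective. So they are compatible with composition of steps, and define an embedding of strict systems. Conversely, given the latter, shrink each $V_p$ until $f_x$ is represented on it by a FOOO coordinate change. The compatibility with $\Phi_{qp}$ involves only the pair $(q,p)$, and holds as an identity of germs. So it holds on $V_{qp}$ once we shrink $V_{qp}$. Shrinking preserves the cocycle condition. \qed

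\section{Kuranishi spaces with corners}
\label{s6}

We now use the notation of \cite[\S3, \S5]{J1} for manifolds and Kuranishi spaces with corners. Write $\Kur^{\bf c}_{\bf in}$ for the 2-category of Kuranishi spaces with corners and interior 1-morphisms. It contains all the objects and all the equivalences of $\Kur^{\bf c}$.

\begin{thm}
\label{thmD}
Theorems \ref{thmA}--\ref{thmC} hold for FOOO structures with corners and interior strict morphisms, with $\Kur^{\bf c}_{\bf in}$ in place of $\Kur$.
\end{thm}

Throughout, base maps are interior, embeddings are simple, and b-tangent bundles replace tangent bundles. The results we quoted from \cite{J1} hold with corners by \cite[Th.s~5.5, 5.6 \& \S5.5]{J1}, where an equivalence must now also be simple. We give the changes to our own arguments.

\subsection{Models with corners}

Let $N=\{w\in W:\ell_b(w)\ge0\text{ for all }b\}$, where the $\ell_b$ are independent linear forms on a vector space $W$. Every germ of a manifold with corners has this form, and a finite group action on it can be linearized. A b-vector $\tau$ at $w\in N$ is a vector $I\tau\in W$ together with numbers $t_b$ such that $\ell_b(I\tau)=t_b\ell_b(w)$.

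For an interior map $\phi$ to $N$, the equation $\phi'=\phi+\La s+O(s^2)$ of \cite[Def.~3.21]{J1} means that
\begin{equation}
\phi'=\phi+I\tau,\qquad\text{where }\tau\in C^\infty(\phi^*({}^bTN))\text{ and }\tau=\La s+O(s^2).
\label{eq4}
\end{equation}
Here $\tau$ is unique, since $t_b=\ell_b(\phi')/\ell_b(\phi)-1$ on a dense set. By \eqref{eq4}, an affine combination of 2-isomorphic interior germs is again interior and 2-isomorphic to them, and the $\La$'s combine affinely. So Lemma \ref{lem1}(a),(b) and the averaging in \S\ref{s51} are unchanged.

In Lemma \ref{lem1}(c), we assume that $j$ is simple and that ${}^b\d j$ is injective on $\ker{}^b\d s|_o$. Then $s_1$ is a submersion on the stratum through $o$, so $V_0$ is a manifold with corners and $V_0\to V$ is simple. Use the pullbacks of the boundary defining functions of the target as coordinates on $V_0$. The immersion theorem, with these coordinates as parameters, identifies the target with $V_0\times\R^c$ as before.

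\subsection{Frames with corners}

Definition \ref{defframe} and Example \ref{exframe} still make sense, with the $j_i$ taking values in vector spaces. However, the manifolds of $\bT(W)$ must now have corners. We find these inside $W$.

In Example \ref{exframe}, take coordinates $v:V\to[0,\infty)^k\times\R^{m-k}$. Let $b$ be a local boundary component of $\bX_y$. For each $i$ with $y\in K_i$ and each step $h:y\step x_i$, the simple map $\iota_h$ takes $b$ into one face $\{v_a=0\}$, where $a=a(i,h,b)$. Let $\ell_b$ be the sum of the corresponding coordinates on $W_y$. Then
\[
\ell_b\circ j_y=\sum_{i,h}(\rho_iv_a)\circ\iota_h.
\]
Each $v_a\circ\iota_h$ is a defining function for $b$. The $\rho_i$ are nonnegative, and one of them is $1$. So $\ell_b\circ j_y$ is a defining function for $b$. The $\ell_b$ involve disjoint sets of coordinates, and are independent even on $W_y^\circ$. Therefore $j_y$ is a simple map to
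\[
N_y=\{w\in W_y:\ell_b(w)\ge0\text{ for all }b\}.
\]

Along a step $z\step y$, the form $\ell_b$ restricts to the corresponding form on $W_z$ if $b$ passes through the end of the step. Otherwise it is positive at $j(z)$. So the $N_y$ form a target $N$, with simple embeddings along steps.

A family of b-vectors $\La_{i,h}$ along the $\iota_h$ gives a vector in $W_y$, by differentiating the formula for $j_y$. It also gives functions
\[
t_b=\sum_{i,h}\bigl(\La_{i,h}(\rho_i)+(\rho_i\circ\iota_h)\La_{i,h}(\log v_a)\bigr)\frac{v_a\circ\iota_h}{\ell_b\circ j_y},
\]
which are smooth, as a quotient of defining functions is smooth. Together these form a b-vector along $j_y$. This rule is linear and obeys the chain rule, and by Taylor's theorem it takes 2-morphisms to 2-morphisms. Applied to the $\alpha$'s, it makes $j$ into a map $\bX\to N$.

The b-derivative of $j_y$ is injective on $\ker{}^b\d s_y$. Indeed, using a step with $\rho_i=1$, we see that any vector in its kernel is b-normal to the stratum, and simple maps are injective on b-normal vectors.

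By a {\it corner frame\/} we mean such an $N$, or its product with an ordinary frame, or a pullback of one of these along an interior 1-morphism. Tameness is defined as before, by the $W_i$-components.

For each $x$, choose a linear map $R:W_x^\partial\to W_x^\circ$ with $\ell_bR=\ell_b|_{W_x^\partial}$ for all $b$. The change of coordinates $(w^\circ,w^\partial)\mapsto(w^\circ+Rw^\partial,w^\partial)$ preserves $w^\partial$ and all the subspaces $W_y$. It identifies
\begin{equation}
N_x\cong N_x^\circ\times W_x^\partial,\qquad\text{where }N_x^\circ=N_x\cap W_x^\circ.
\label{eq5}
\end{equation}

\subsection{Proof of Theorem \ref{thmD}}

All the local arguments of \S\ref{s3} use only the decomposition $W_x=W_x^\circ\oplus W_x^\partial$ and its compatibility with the $W_y$. We replace it by \eqref{eq5}. Then Lemma \ref{lem4}(a) and Proposition \ref{prop4} hold with the same proofs, where in Proposition \ref{prop4} we use $N$ or its product with an ordinary frame. In Step 2 there, we use the version of Lemma \ref{lem1}(c) above.

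In Lemma \ref{lem4}(b), $\lambda$ now takes values in $\phi^*({}^bTN)$, and the equation is $\lambda s=\tau$, for $\tau$ as in \eqref{eq4}.

In Proposition \ref{prop3}, let the manifold of $(\bS\ltimes N)_x$ be the total space of $\phi^*({}^bTN_x)$. Its bundle is $E_x\oplus\phi^*({}^bTN_x)$, and its section is $(s_x,\tau)$, with $\tau$ tautological. The tame lift of $j$ is $\phi+I\tau$. The proof of the universal property is unchanged, since $\tau$ in \eqref{eq4} is unique. This is where we need 1-morphisms to be interior.

In the proof of Theorem \ref{thmA}(b), use the product of the corner frame of $\bS$ with the ordinary frame $W(\bS')$. The lifts from $\bS$ and $\bS'$ are simple, being equivalences, and their base maps are immersions. So they are embeddings. In Theorem \ref{thmA}(c), use the corner frame of $\bS'$. In the proof of Theorem \ref{thmB}, take the $W^k$ to be corner frames, and keep the ordinary frame $W(\bS)$ in the last paragraph. The proofs of Theorem \ref{thmC} and Proposition \ref{prop2} need no changes. \qed

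\end{document}
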